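\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Ee}{E_{\mathrm{ess}}}

\begin{document}
\title{Relaxation to planar Travelling Waves in Inertial Confinement Fusion for all wavenumbers and large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the damping rate $s$ of wrinkles with wavenumber $k$ in Monsaingeon's thermal model of an ablation front, with conductivity $T^{m-1}$ and temperature ratio $\tau\ll1$. The dispersion relation $s\sim\gamma_0k^{1-\frac1{m-1}}$ was known for $m>3$ and $1\ll k<\tau^{-1+\eta}$, $\eta>0$. We prove it for $m>2$ in the whole physical range $1\ll k\ll\tau^{1-m}$, and show that both conditions are optimal. It is the limit of a crossover law, valid for all large $k$ with an exponentially small error, and the principal eigenvalue disappears at a critical wavenumber of order $\tau^{1-m}$. For every $k$, large solutions of the non-linear equation become planar at rate $s$, and this rate is attained. Finally, the Lagrangian approximation underlying the model cannot be removed: without it there is a much slower mode, which we compute.
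\end{abstract}

\section{Introduction}
In Inertial Confinement Fusion (ICF) a temperature wave driven by a laser penetrates a cold target. Heat conductivity in the plasma obeys the power law
$$
\lambda(T)=T^{m-1},
$$
with $m=7/2$ in the Spitzer case, and the reduced temperature ranges from a small value $\tau=T_{min}/T_{max}$ up to $1$. The wave thus has two very different lengths: its total thickness, of order one, and the thickness $\tau^{m-1}$ of the \textit{ablation front} which bounds it on the cold side. Wrinkles of this front are amplified by the flow and smoothed out by transversal conduction. One would like to know the smoothing rate $s$ for every wavelength between the two lengths, that is for
\begin{equation}
1\ll k\ll\tau^{1-m}.
\label{eq:range}
\end{equation}
\par
The formal analysis of Sanz, Masse and Clavin \cite{SMC} for large $m$ produces a stabilizing term of order $k^{1-\frac1{m-1}}$. Following a suggestion of \cite{CM}, Clavin, Masse and Roquejoffre \cite{CMR} studied purely diffusive models and proved a law of this type with a logarithmic correction, for $1\ll k^2\ll\tau^{1-m}$. Monsaingeon \cite{Mon} then derived a scalar model by means of a Lagrangian approximation. Using matched expansions and an Evans function, he proved that its principal eigenvalue satisfies $s\sim\gamma_0k^{1-\frac1{m-1}}$ when $m>3$ and $1\ll k<\tau^{-1+\eta}$, $\eta>0$. To our knowledge this is the best result available for that model. For $m=7/2$ it stops below $\tau^{-1}$, whereas \eqref{eq:range} extends to $\tau^{-5/2}$. It is also a linear result: relaxation of the non-linear problem at rate $s$ is given in \cite{Mon} as an interpretation, without proof.
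\par
In this paper we treat all exponents and all wavenumbers, and we prove the non-linear statement with no smallness assumption on the data. The starting point is that, when temperature is used as the space variable, the eigenvalue problem becomes variational with explicit coefficients below the ignition temperature.

\section{Model and contents}
The thermo-hydrodynamical system considered in \cite{Mon} is
\begin{equation}
\rho(\partial_tT+V\partial_xT)-\nabla\cdot(\lambda\nabla T)=f(T),\qquad
\partial_t\rho+\partial_x(\rho V)=0,\qquad \rho T=1,
\label{eq:full}
\end{equation}
for $(x,y)\in\R^2$, with $T=\tau$ at $x=-\infty$ and $T=1$ at $x=+\infty$. The reaction term is smooth and, for some $\theta\in]0,1[$,
$$
f=0\text{ on }[0,\theta],\qquad f>0\text{ on }]\theta,1[,\qquad f(1)=0,\qquad f'(1)<0 .
$$
We always take $m>1$ and $0<\tau<\theta$. The \textit{Lagrangian approximation} consists in replacing $x$ by the mass coordinate and neglecting the dependence of the latter on $y$. In a frame moving with speed $c$ it gives
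\begin{equation}
\partial_tT+c\partial_xT-\partial_x(T^{m-2}\partial_xT)-T\partial_y(T^{m-1}\partial_yT)=F(T):=Tf(T).
\label{eq:NL}
\end{equation}
For exactly one speed $c=c_\tau>0$ this equation has a steady planar solution $P(x)$ increasing from $\tau$ to $1$, and $c_\tau\to c_0>0$ when $\tau\to0$ (Section~\ref{section:wave}). Put $p=P^{m-2}$ and $\eps=\tau^{m-2}$. Perturbations $u(x)e^{-st+iky}$ of $P$ solve
\begin{equation}
L_ku:=-(pu)''+cu'+\big(k^2P^m-F'(P)\big)u=su,\qquad u(\pm\infty)=0 .
\label{eq:EV}
\end{equation}
In \cite{Mon} the ratio $\tau$ is called $\eps'$ and the unknown is $T^{m-2}$. The eigenvalue problem there is \eqref{eq:EV} written for $(m-2)P^{m-3}u$.
\par
At $x=-\infty$ the characteristic equation of \eqref{eq:EV} is
$$
\sigma_k(r):=cr-\eps r^2+k^2\tau^m=s,\qquad\text{and}\qquad
\Sigma:=\max_{r\in\R}\sigma_k(r)=\frac{c^2}{4\eps}+k^2\tau^m .
$$
For $s<\Sigma$ there are two roots $r^-<\frac c{2\eps}<r^+$, and the admissible perturbations of \cite{Mon} are those which behave like $e^{r^+x}$. Accordingly, $u$ has \textit{maximal decay} if $u=\Oh(e^{rx})$ at $-\infty$ for some $r>\frac c{2\eps}$. An \textit{eigenvalue} is a complex number for which \eqref{eq:EV} has a non-trivial solution with maximal decay, and it is \textit{principal} if this solution can be taken positive.
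\par
The operator $L_k$ is self-adjoint in
$$
\X:=L^2(\R,\chi\,dx),\qquad \chi(x):=p(x)\exp\Big(-\int_0^x\frac cp\Big),
$$
and we define the damping rate $s(\tau,k)$ as the bottom of its spectrum. Thus $\|e^{-tL_k}\|_{\mathcal L(\X)}=e^{-s(\tau,k)t}$.

\begin{theo}
For any $m>1$ and $\tau\in]0,\theta[$ there is a critical wavenumber $k_*(\tau)\in]0,+\infty[$ with the following properties.
\begin{enumerate}[(i)]
\item If $0<k<k_*$, then $s(\tau,k)\in]0,\Sigma[$ is a principal eigenvalue with a one-dimensional eigenspace. Any other eigenvalue is real, larger and not principal.
\item If $k\ge k_*$, then there is no eigenvalue and $s(\tau,k)=\Sigma$.
\item If $m\le2$, then $k_*(\tau)$ stays bounded when $\tau\to0$.
\end{enumerate}
\label{theo:exist}
\end{theo}

By (iii) there is no principal eigenvalue in the regime \eqref{eq:range} unless $m>2$. To describe that case we define for $h\ge0$
\begin{equation}
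E(h):=\inf\left\{\int_h^\infty\Big[(z-h)^2z^{2-m}w'^2+z^mw^2\Big]dz:\quad\int_h^\infty w^2dz=1\right\},
\label{eq:defE}
\end{equation}
where $w\in H^1_{loc}(]h,+\infty[)$ is subject to no boundary condition. This function depends only on $m$. Our main result is the following.

\begin{theo}
Let $m>2$ and $\gamma_0:=c_0^{\frac m{m-1}}E(0)>0$.
\begin{enumerate}[(i)]
\item For any $\tau_0<\theta$ there are $b,k_0>0$ such that, uniformly for $\tau\le\tau_0$ and $k\ge k_0$,
\begin{equation}
s(\tau,k)=c_\tau^{\frac m{m-1}}\,k^{1-\frac1{m-1}}\,E\Big(\tau\,(k/c_\tau)^{\frac1{m-1}}\Big)\Big(1+\Oh(e^{-bk})\Big).
\label{eq:crossover}
\end{equation}
\item There is a constant $0<\kappa_*(m)\le\frac12\sqrt{1-2/m}$ such that $k_*(\tau)\sim\kappa_*c_0\tau^{1-m}$ when $\tau\to0$.
\item Let $(\tau,k)\to(0,+\infty)$ with $k<k_*(\tau)$. Then
$$
s(\tau,k)\sim\gamma_0k^{1-\frac1{m-1}}\qquad\text{if and only if}\qquad k\tau^{m-1}\to0 .
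$$
In that case, for a constant $\gamma_1=\gamma_1(m,f)>0$,
\begin{equation}
s(\tau,k)=\gamma_0k^{1-\frac1{m-1}}\Big[1-\big(\gamma_1+o(1)\big)\tau k^{\frac1{m-1}}+\Oh(e^{-bk})\Big].
\label{eq:twoterm}
\end{equation}
\end{enumerate}
\label{theo:disp}
\end{theo}

In particular all the conclusions of \cite[Theorem 1]{Mon} hold for $m>2$ in the whole range \eqref{eq:range}.
\par
We turn to the non-linear equation. Let $r^-\le r^+$ now denote the roots of $\sigma_k(r)=s(\tau,k)$, and measure the wrinkling of a solution by
$$
\osc(t):=\sup_{x,y,y'}|T(t,x,y)-T(t,x,y')| .
$$

\begin{theo}
Let $m>1$, $\tau\in]0,\theta[$, $k>0$ and $s=s(\tau,k)$. Let $T$ solve \eqref{eq:NL} with a datum $T_0\in\mathcal C^3_b(\R^2)$ which is $2\pi/k$-periodic in $y$ and satisfies
\begin{equation}
\tau\le T_0\le1,\qquad T_0-\tau\le Ce^{\beta x},\qquad\liminf_{x\to+\infty}\min_yT_0>\theta
\label{eq:data}
\end{equation}
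for some $\beta>r^-$. Then $T$ converges uniformly to a translate of $P$, and
$$
\osc(t)\le Ce^{-st}.
$$
Assume moreover that, for some $y_0$, the function $T_0(x,y_0+y)-T_0(x,y_0-y)$ is non-negative and non-trivial on $\R\times[0,\pi/k]$. Then $\frac1t\log\osc(t)\to-s$, and if $k<k_*$ we have $\osc(t)\ge C^{-1}e^{-st}$.
\label{theo:NL}
\end{theo}

The lower bounds apply for instance to $T_0=P(x+a\sin ky)$ with any amplitude $a>0$. The constants depend on $T_0$, $\tau$ and $k$, and we do not claim that they are uniform when $\tau\to0$. Since $r^-\le2s/c$, the condition on $\beta$ is far weaker than maximal decay in the regime \eqref{eq:range}. The threshold $r^-$ cannot be lowered, see Remark~\ref{rmk:beta}.
\par
The remaining hypothesis is the Lagrangian approximation itself, and it turns out to be necessary. Linearize \eqref{eq:full} at its steady planar wave, and consider perturbations $(\phi,\upsilon)(x)e^{-st+iky}$ of $(T,V)$. We require that the cold fuel is undisturbed, $\upsilon(-\infty)=0$, that $\phi(+\infty)=0$, and that $\phi$ has maximal decay. In the Eulerian variable this means $\phi=\Oh(e^{rx})$ at $-\infty$ for some $r>\frac c2\tau^{1-m}$.

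\begin{theo}
Let $m>2$. When $k\to+\infty$ and $k\tau^{m-1}\to0$, the linearization of \eqref{eq:full} has a real eigenvalue
$$
\hat s(\tau,k)\sim\nu_m\,c_0\tau k,\qquad
\nu_m:=\frac{\Gamma\big(\frac12+\frac1{2(m-1)}\big)}{\sqrt\pi\;\Gamma\big(1+\frac1{2(m-1)}\big)} .
$$
In particular $\hat s(\tau,k)/s(\tau,k)\to0$.
\label{theo:full}
\end{theo}

Here $c_0\tau$ is the ablation velocity. Damping terms proportional to $k$ times this velocity are familiar from formal theories of the ablative instability, see e.g. \cite{Sanz}.
\par
Section~\ref{section:wave} collects the properties of the wave and gives a variational formula for $s$. In Section~\ref{section:reduced} we study $E$ through a Riccati equation. Section~\ref{section:matching} compares the two variational problems and proves Theorems~\ref{theo:exist} and \ref{theo:disp}. Theorems~\ref{theo:NL} and \ref{theo:full} are proved in Sections~\ref{section:NL} and \ref{section:full}.

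\section{Planar travelling wave and variational formula}
\label{section:wave}
The first statement is classical, compare \cite[Proposition 3.1]{Mon}. We recall why it holds for every $m$.

\begin{prop}
There is a unique speed $c=c_\tau>0$ for which \eqref{eq:NL} has a steady solution $P(x)$ with $P'>0$, $P(-\infty)=\tau$, $P(0)=\theta$ and $P(+\infty)=1$. This solution is unique and converges exponentially at $\pm\infty$ with its derivatives, and $P-\tau,P'=\Oh(e^{cx/\eps})$ at $-\infty$. The flux $pP'=:Q(P)$ satisfies
\begin{equation}
Q'=c-\frac{\lambda f}Q\ \text{ on }]\tau,1[,\qquad Q(T)=c(T-\tau)\ \text{ on }[\tau,\theta].
\label{eq:Q}
\end{equation}
Finally $c_0\le c_\tau\le\frac\theta{\theta-\tau}c_0$ for some $c_0>0$ independent of $\tau$.
\label{prop:wave}
\end{prop}
\begin{proof}
In the variable $\xi=\int dx/p$ the equation becomes $P_{\xi\xi}-cP_\xi+(\lambda f)(P)=0$. This is the standard ignition problem, which for every $\tau\in[0,\theta[$ has a unique speed $c_\tau>0$ and an increasing profile, unique up to shifts \cite{BNS}. Since $Q=P_\xi$ we get \eqref{eq:Q} and the behaviour at $-\infty$, and at $+\infty$ the orbit enters a saddle.
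\par
The slope $|Q'(1)|$ is the positive root of $r^2+cr+f'(1)=0$, so it decreases with $c$. By \eqref{eq:Q} this ordering of the orbits persists down to $T=\theta$. Hence $Q(\theta)=c_\tau(\theta-\tau)$ is a non-increasing function of the speed. Comparison with the case $\tau=0$ first excludes $c_\tau<c_0$, and then gives $c_\tau(\theta-\tau)\le c_0\theta$.
\end{proof}

The coefficients of $L_k$ converge exponentially. At each end, the solutions of $L_ku=su$ and their derivatives therefore behave like those of the limiting equation \cite[Chapter 3]{CL}. We use this below without further comment.

\begin{lem}
Let $k>0$ and $s=s(\tau,k)$. Then $k^2\tau^m\le s<k^2$ and $s\le\Sigma$, and all eigenvalues lie in $[s,\Sigma[$. The solutions of $L_ku=su$ with $u(+\infty)=0$ are the multiples of a bounded function $u_k>0$ such that
\begin{equation}
|u_k'|+|u_k''|\le Cu_k\ \text{ on }\R,\qquad u_k\ge C^{-1}e^{r^+x}\ \text{ for }x\le0 .
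\label{eq:uk}
\end{equation}
If $s<\Sigma$, then $u_k\sim Ce^{r^+x}$ at $-\infty$ and $s$ is the only principal eigenvalue.
\label{lem:spectral}
\end{lem}
\begin{proof}
We have $L_ku=-\chi^{-1}(\chi pu')'+(k^2P^m-p''-F'(P))u$. The Liouville transformation turns $L_k$ into a Schr\"odinger operator on $\R$ with a bounded potential, whose limits are $\Sigma$ at $-\infty$ and $\Sigma_+=c^2/4+k^2-f'(1)$ at $+\infty$. Hence $L_k$ is essentially self-adjoint on $\mathcal C_c^\infty$, and its essential spectrum starts at $\min(\Sigma,\Sigma_+)$. The function $P'\in\X$ is positive and $L_0P'=0$, so it is the ground state of $L_0$. This gives $k^2\tau^m\le s<k^2<\Sigma_+$.
\par
A solution of \eqref{eq:EV} with maximal decay belongs to $\X$, so eigenvalues are real and at least $s$. For a real parameter $\ge\Sigma$ both exponents at $-\infty$ have real part $c/2\eps$, and no non-trivial solution has maximal decay.
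\par
Since $s<k^2$, one exponent at $+\infty$ is negative and the other exceeds $c$. Up to a factor there is thus a single solution $u_k$ tending to $0$ at $+\infty$, and it is also the only one which is in $\X$ near $+\infty$. If $u_k(x_1)=0$, then $u_k\mathbf 1_{x>x_1}$ minimizes the Rayleigh quotient and solves the equation on $\R$, which is absurd. So we may take $u_k>0$.
\par
If $s<\Sigma$, then $s$ is in the discrete spectrum. Hence $u_k\in\X$ and $u_k\sim Ce^{r^+x}$, and the other eigenfunctions, being orthogonal to $u_k$, cannot be positive. If $s=\Sigma$, then $u_k\sim Ce^{r^+x}$ or $u_k\sim C|x|e^{r^+x}$. In all cases \eqref{eq:uk} follows.
\end{proof}

We now write $u=P'\,w(P)$, so that $w$ measures the displacement of the isotherms. Since $dx=p\,dT/Q$, equation \eqref{eq:Q} gives
$$
\chi P'^2dx=Q\,e^{-\int c\,dT/Q}\,dT=C\,W(T)\,dT,\qquad W(T):=\exp\Big(-\int_\tau^T\frac{\lambda f}{Q^2}\Big).
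$$
Since $L_0P'=0$, integration by parts gives $\langle L_0u,u\rangle_\X=\int\chi pP'^2|(u/P')'|^2dx$. With $U(T):=T^m-\tau^m$ we obtain
\begin{equation}
\tilde s(k):=s(\tau,k)-k^2\tau^m=\inf_w\frac{\mathcal E_k(w)}{\int w^2W},\qquad
\mathcal E_k(w):=\int\big(Q^2T^{2-m}w'^2+k^2Uw^2\big)W\,dT,
\label{eq:var}
\end{equation}
where $w$ ranges over Lipschitz functions with compact support in $]\tau,1[$.
\par
On $]\tau,\theta]$ we have $W=1$ and $Q=c(T-\tau)$. Let $\tilde S(k)$ be the infimum \eqref{eq:var} when these two formulas are used on the whole half-line $]\tau,+\infty[$. The scaling
\begin{equation}
T=\ell z,\qquad\ell:=(c/k)^{\frac1{m-1}},\qquad h:=\tau/\ell
\label{eq:scaling}
\end{equation}
shows that
\begin{equation}
\tilde S(k)+k^2\tau^m=c^{\frac m{m-1}}k^{1-\frac1{m-1}}E(h).
\label{eq:SE}
\end{equation}
Indeed compactly supported functions suffice in \eqref{eq:defE} when $h>0$. A cut-off in $z-h\in[\delta,2\delta]$ costs at most $C\int_h^{h+2\delta}w^2$, and a cut-off in $[R,2R]$ costs at most $C\int_R^\infty z^mw^2$.

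\section{Ablation front and reduced problem}
\label{section:reduced}
For $h>0$ put $\Ee(h):=\frac14h^{2-m}+h^m$, which corresponds to $\Sigma$ in the scaling \eqref{eq:SE}. The result of this section is:

\begin{prop}
If $1<m\le2$, then $E=\Ee$ on $]0,+\infty[$. If $m>2$, then $E$ is positive and continuous on $[0,+\infty[$, and there is $h_*>0$ such that:
\begin{enumerate}
\item $E<\Ee$ on $]0,h_*[$ and $E=\Ee$ on $[h_*,+\infty[$;
\item $\kappa_*:=h_*^{m-1}\le\frac12\sqrt{1-2/m}$;
\item $E$ is strictly decreasing on $[0,h_*]$, and $E(h)=E(0)-e_1h+o(h)$ with $e_1>0$.
\end{enumerate}
\label{prop:E}
\end{prop}

\subsection{Ground states}
Let $h>0$. The bottom of the essential spectrum associated with \eqref{eq:defE} is the limit, as $\delta\to0$, of the infimum over functions supported in $]h,h+\delta[\,\cup\,]1/\delta,+\infty[$. Hardy's inequality
\begin{equation}
\int(z-h)^2w'^2\ge\frac14\int w^2
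\label{eq:hardy}
\end{equation}
is sharp on every interval $]h,h+\delta[$, so this limit equals $\Ee(h)$. Thus $E\le\Ee$, and the infimum is attained whenever $E<\Ee$. If $m\le2$ we have $z^{2-m}\ge h^{2-m}$, and \eqref{eq:hardy} gives $E=\Ee$.
\par
From now on $m>2$. A fixed test function shows that $E$ is bounded near $h=0$. Rescaling $z$ by $h$ we get
$$
h^{m-2}\big(E(h)-h^m\big)=\inf_{\|w\|_{L^2}=1}\int_1^\infty\Big[(z-1)^2z^{2-m}w'^2+h^{2m-2}(z^m-1)w^2\Big]dz\le\frac14 .
$$
This is a concave non-decreasing function of $h^{2m-2}$, and it tends to $0$ with $h$. Hence $E$ is continuous on $]0,+\infty[$, and item 1 holds for some $h_*\in]0,+\infty]$.

\begin{lem}
For $0\le h<h_*$ problem \eqref{eq:defE} has a positive minimizer $w=w_h$. The function $v=v_h:=-(z-h)z^{2-m}w'/w$ is positive and solves
\begin{equation}
(z-h)v'+v-z^{m-2}v^2+z^m=E(h).
\label{eq:riccati}
\end{equation}
If $h>0$, then $v$ is analytic at $z=h$ and $h^{m-2}v(h)<\frac12$. If $h=0$, then $w$ is bounded, $v(0)=E(0)$ and $v'=\Oh(z^{m-3})$ at $z=0$.
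\label{lem:ground}
\end{lem}
\begin{proof}
Existence has to be checked only for $h=0$. By the Cauchy-Schwarz inequality a minimizing sequence satisfies $w^2(z)\le C(1+\int_z^1t^{m-4}dt)$ on $]0,1[$, and this bound is integrable because $m>2$. Together with $\int z^mw^2\le C$ this gives compactness in $L^2$.
\par
Replacing the minimizer by its modulus we get $w>0$, and clearly $E>h^m$. Test functions need not vanish at $z=h$, so the Euler-Lagrange equation reads
\begin{equation}
-(z-h)^2z^{2-m}w'(z)=\int_h^z(E-t^m)w(t)\,dt .
\label{eq:EL}
\end{equation}
The right-hand side first increases and then decreases strictly. If it vanished at some $z>h$, then $w$ would increase from there on and would not be in $L^2$. Hence $w'<0$ and $v>0$. Differentiating \eqref{eq:EL} gives \eqref{eq:riccati}.
\par
For $h>0$ the point $z=h$ is a regular singular point. Its exponents $-\nu$ satisfy $\nu(1-\nu)=h^{m-2}(E-h^m)\in]0,\frac14[$. Since $w\in L^2$, it is the product of $(z-h)^{-\nu}$, with $\nu<\frac12$, and of a non-vanishing analytic function. Thus $v$ is analytic and $h^{m-2}v(h)=\nu$.
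\par
For $h=0$ we have $w=\Oh(z^{-1/2})$, as $w\in L^2$ is decreasing. By \eqref{eq:EL}, a bound $w=\Oh(z^{-\gamma})$ with $\gamma<1$ implies $w'=\Oh(z^{m-3-\gamma})$. After finitely many steps $w$ is bounded and $w=w(0)+\Oh(z^{m-2})$. Then \eqref{eq:EL} gives $v=E+\Oh(z^{m-2})$, and \eqref{eq:riccati} gives $v'=\Oh(z^{m-3})$.
\end{proof}

\begin{rmk}
In the variable $z^{m-2}$, the equation for $w_0$ is a rescaling of the asymptotic problem in \cite[Section 5]{Mon}, and $w_0$ is its positive decaying solution of class $\mathcal C^1$ at the origin. Our $\gamma_0$ is therefore the constant of \cite{Mon}.
\end{rmk}

\subsection{Monotonicity}
The following property yields both the existence of a critical wavenumber and the optimality of the range \eqref{eq:range}.

\begin{lem}
For $0\le h<h_*$ we have $v_h'>0$ on $]h,+\infty[$. Moreover $h^{m-1}<\frac12\sqrt{1-2/m}$ and $v_h\le2\max(z,2)$.
\label{lem:monotone}
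\end{lem}
\begin{proof}
Put $\alpha=\sqrt{m/(m-2)}$ and $J=(z-h)^2w^2v'$. Differentiating \eqref{eq:riccati} and using $(z-h)w'/w=-z^{m-2}v$, we find
\begin{equation}
J'=(m-2)(z-h)z^{m-3}w^2\,(v^2-\alpha^2z^2).
\label{eq:J}
\end{equation}
By Lemma~\ref{lem:ground} we have $J(h^+)=0$.
\par
Suppose that $J\le0$ and $v\le\alpha z$ at some $z_1>h$. There $(v-\alpha z)'<0$, so $v-\alpha z$ and $J$ are both negative just after $z_1$. Each of them decreases as long as the other one is negative, so they stay negative forever. Then $v$ is bounded, and \eqref{eq:riccati} gives $(z-h)v'\le-z^m/2$ for large $z$. This contradicts $v>0$.
\par
Therefore $J'>0$ wherever $J\le0$. If $J(z_1)\le0$, it follows that $J$ is negative and increasing on all of $]h,z_1[$, which contradicts $J(h^+)=0$. Hence $J>0$, that is $v'>0$.
\par
For $h>0$, positivity of $J$ and \eqref{eq:J} force $v(h)\ge\alpha h$. Thus $\alpha h^{m-1}\le h^{m-2}v(h)<\frac12$.
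\par
Finally, wherever $z\ge2$ and $v\ge2z$, equation \eqref{eq:riccati} gives
$$
zv'\ge\tfrac34z^{m-2}v^2-v\ge\tfrac12v^2 .
$$
Then $v'>2$, the inequality $v\ge2z$ persists, and $v$ blows up at a finite point. So $v<2z$ for $z\ge2$, and monotonicity gives $v\le4$ for $z\le2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
Lemma~\ref{lem:monotone} gives item 2, and in particular $h_*<+\infty$. It remains to prove item 3, which includes continuity at $0$.
\par
Fix $h_1\in[0,h_*[$. Take $h\in]h_1,h_*[$ so close to $h_1$ that $h^{m-2}v_{h_1}(h)<\frac12$, and set
$$
\Omega_h(z):=\exp\left(-\int_1^z\frac{t^{m-2}(v_{h_1}+v_h)(t)}{t-h}\,dt\right).
$$
Subtracting the two Riccati equations we obtain
\begin{equation}
\big[(z-h)\Omega_h(v_h-v_{h_1})\big]'=\Omega_h\big[E(h)-E(h_1)+(h-h_1)v_{h_1}'\big].
\label{eq:difference}
\end{equation}
The bracket on the left vanishes at $z=h$, because $h^{m-2}(v_{h_1}+v_h)(h)<1$. At infinity $\Omega_h$ decays faster than any power, while $v_h$, $v_{h_1}$ and, by \eqref{eq:riccati}, $v'_{h_1}$ grow at most polynomially. Hence
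\begin{equation}
\frac{E(h_1)-E(h)}{h-h_1}=\frac{\int_h^\infty v_{h_1}'\Omega_h}{\int_h^\infty\Omega_h}>0 .
\label{eq:quotient}
\end{equation}
\par
Take $h_1=0$ and fix $0<\delta<\min(1,m-2)$. On $]h,1]$ we have $v_0+v_h\le8$, and $8t^{m-2}\le\delta$ near $t=0$. Also $v_0\ge E(0)$ everywhere. So, uniformly for small $h$,
$$
1\le\Omega_h\le C(z-h)^{-\delta}\ \text{ on }]h,1],\qquad
\Omega_h\le\exp\Big(-E(0)\frac{z^{m-2}-1}{m-2}\Big)\ \text{ on }[1,+\infty[ .
$$
Since $v_0'\le C(1+(z-h)^{m-3})$ on $]h,1]$, both integrands in \eqref{eq:quotient} are dominated by a fixed integrable function of $z-h$. In particular $E(h)-E(0)=\Oh(h)$.
\par
Integrating \eqref{eq:difference} from $z$ to $+\infty$ now shows that $v_h\to v_0$ locally uniformly on $]0,+\infty[$. Therefore $\Omega_h\to w_0^2/w_0^2(1)$, and by dominated convergence
$$
\frac{E(0)-E(h)}h\longrightarrow e_1:=\frac{\int_0^\infty v_0'w_0^2}{\int_0^\infty w_0^2}\in]0,+\infty[ .
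$$
Thus $E$ is continuous on $[0,h_*]$. By \eqref{eq:quotient} its minimum on any closed subinterval is attained only at the right endpoint, so it is strictly decreasing.
\end{proof}

\section{Asymptotic matching}
\label{section:matching}
\subsection{Comparison with the reduced problem}
An additive error between $\tilde s$ and $\tilde S$ would not tell us where the eigenvalue disappears. We use the IMS localization formula \cite[Section 3.1]{CFKS} with an exponential partition of unity, whose error can be absorbed in a small change of wavenumber.

\begin{lem}
Let $m>1$ and $\tau_0<\theta$. There are $b,k_0>0$ such that, for $\tau\le\tau_0$, $k\ge k_0$ and $k':=k(1-e^{-bk})$,
$$
\tilde S(k')\le\tilde s(k)\qquad\text{and}\qquad\tilde s(k')\le\tilde S(k).
$$
\label{lem:compare}
\end{lem}
\begin{proof}
Let $T_1=(\tau_0+\theta)/2$ and $U_1=T_1^m-\tau_0^m$, so that $U\ge U_1$ for $T\ge T_1$. On $[T_1,\theta]$ the coefficient $a:=c^2(T-\tau)^2T^{2-m}$ is bounded uniformly in $\tau$. Choose $b_0>0$ such that $\pi^2b_0^2a\le U_1$ there, and put
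$$
b:=b_0(\theta-T_1),\qquad\eta:=\frac{\pi/2}{e^{bk}-1},\qquad\vartheta(T):=\eta\big(e^{b_0k(T-T_1)}-1\big)\ \text{ on }[T_1,\theta].
$$
We extend $\vartheta$ by $0$ on the left and by $\pi/2$ on the right. On $[T_1,\theta]$ we have $\vartheta'=b_0k(\vartheta+\eta)$ and $\vartheta\le\frac\pi2\sin\vartheta$, so
$$
a\vartheta'^2\le k^2U\Big(\frac12\sin^2\vartheta+\frac{\eta^2}4\Big).
$$
For $k$ large, $\eta\le1$ and $k'^2\le k^2(1-\eta^2/4)$. Given a test function $w$ in \eqref{eq:var}, let $w_1=w\cos\vartheta$ and $w_2=w\sin\vartheta$. Then
$$
\mathcal E_k(w)=\mathcal E_k(w_1)+\mathcal E_k(w_2)-\int_{T_1}^\theta a\vartheta'^2w^2
\ \ge\ \mathcal E_{k'}(w_1)+\frac{k^2U_1}4\int w_2^2W .
$$
The function $w_1$ is supported in $]\tau,\theta]$, where the two problems coincide. Hence $\tilde s(k)\ge\min(\tilde S(k'),k^2U_1/4)$. The same computation on the half-line gives $\tilde S(k)\ge\min(\tilde s(k'),k^2U_1/4)$.
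\par
Finally fix $d<\min(\theta-\tau_0,\frac{U_1}{8m})$ and a non-zero $\varphi\in\mathcal C_c^\infty(]0,d[)$. On the support of $\varphi(T-\tau)$ we have $U\le U_1/8$. This test function gives $\tilde s(k),\tilde S(k)\le C+k^2U_1/8$, which is less than $k^2U_1/4$ for large $k$.
\end{proof}

\subsection{Proof of Theorems \ref{theo:exist} and \ref{theo:disp}}
Both $\tilde s$ and $\tilde S$ are infima of affine functions of $k^2$ with non-negative coefficients. They are therefore continuous and non-decreasing for $k>0$, and
\begin{equation}
\tilde s(k')\ge(k'/k)^2\tilde s(k),\qquad\tilde S(k')\ge(k'/k)^2\tilde S(k)\qquad\text{for }k'\le k.
\label{eq:concave}
\end{equation}
By Lemma~\ref{lem:spectral} we have $\tilde s(k)\le\min(k^2,c^2/4\eps)$. So there is $k_*\in]0,+\infty]$ such that $\tilde s(k)=c^2/4\eps$, that is $s=\Sigma$, exactly when $k\ge k_*$. By Proposition~\ref{prop:E} and \eqref{eq:SE}, $\tilde S(k)\le c^2/4\eps$ with equality exactly when $k\ge k_1$, where
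$$
k_1:=\kappa_*c_\tau\tau^{1-m}\ \text{ if }m>2,\qquad k_1:=0\ \text{ if }m\le2 .
$$
For $k\ge k_0$, Lemma~\ref{lem:compare} now gives
\begin{equation}
k(1-e^{-bk})\ge k_1\ \Rightarrow\ k\ge k_*,\qquad\qquad k<k_1\ \Rightarrow\ k(1-e^{-bk})<k_* .
\label{eq:cutoff}
\end{equation}
Thus $k_*$ is finite, and $k_*\le k_0$ if $m\le2$. The other assertions of Theorem~\ref{theo:exist} are contained in Lemma~\ref{lem:spectral}.
\par
Let $m>2$. Lemma~\ref{lem:compare} and \eqref{eq:concave} yield
$$
(1-e^{-bk})^2\tilde S(k)\le\tilde s(k)\le(1-e^{-bk})^{-2}\tilde S(k),
$$
which together with \eqref{eq:SE} proves \eqref{eq:crossover}. When $\tau\to0$ we have $k_1\to+\infty$, so \eqref{eq:cutoff} gives $k_*\sim k_1$. This is (ii).
\par
In (iii), the condition $k<k_*$ implies that all limit points of $h=\tau(k/c_\tau)^{\frac1{m-1}}$ lie in $[0,h_*]$. By \eqref{eq:crossover},
$$
\frac{s(\tau,k)}{\gamma_0k^{1-\frac1{m-1}}}=\frac{E(h)}{E(0)}+o(1).
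$$
As $E$ is continuous and strictly decreasing on $[0,h_*]$, this tends to $1$ if and only if $h\to0$. In that case $c_\tau/c_0=1+\Oh(\tau)=1+o(h)$, and \eqref{eq:twoterm} holds with $\gamma_1=e_1c_0^{-\frac1{m-1}}/E(0)$.\qed

\section{Non-linear relaxation}
\label{section:NL}
In this section $m$, $\tau$ and $k$ are fixed. The constants $\tau$ and $1$ solve \eqref{eq:NL}. Between them the equation is uniformly parabolic, with principal part in divergence form and quadratic growth in the gradient. By \cite[Chapter V]{LSU} it has a unique global classical solution $\tau\le T\le1$, which is periodic in $y$. This solution is bounded in $\mathcal C^2_b(\R^2)$ for $t\ge0$, and in every $\mathcal C^j_b(\R^2)$ for $t\ge1$. The difference of two such solutions solves a linear uniformly parabolic equation with bounded H\"older coefficients.
\par
We use the weights $\psi_\beta(x):=(1+e^{-\beta x})^{-1}$. They satisfy $|\psi_\beta'|+|\psi_\beta''|\le C\psi_\beta$ and, for $k\ge0$,
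\begin{equation}
\lim_{x\to-\infty}\frac{L_k\psi_\beta}{\psi_\beta}=\sigma_k(\beta),\qquad\lim_{x\to+\infty}\frac{L_k\psi_\beta}{\psi_\beta}=k^2-f'(1).
\label{eq:weights}
\end{equation}

\subsection{Convergence to a planar wave}
We first need convergence at some exponential rate. For semilinear equations in cylinders such results are proved in \cite{Roq}. We adapt to \eqref{eq:NL} the barriers of Fife and McLeod \cite{FM} and the squeezing argument of Chen \cite{Chen}. Write $P_a=P(\cdot+a)$.

\begin{prop}
If \eqref{eq:data} holds for some $\beta>0$, there are $x_0\in\R$ and $\omega>0$ such that $\|T(t)-P_{x_0}\|_{\mathcal C^2_b}\le Ce^{-\omega t}$.
\label{prop:convergence}
\end{prop}
\begin{proof}
\textit{Step 1: barriers.} Extend $f$ smoothly beyond $1$. Let $\psi=\psi_{\beta_0}$ with $0<\beta_0<\min(\beta,c/\eps)$, so that $P'/\psi\to0$ at both ends. By \eqref{eq:weights} there are $\omega_0,K>0$ such that $L_0\psi\ge2\omega_0\psi-K\omega_0P'$ on $\R$. With $\hat q=qe^{-\omega_0t}$ put
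$$
T^\pm(t,x):=(P\pm\hat q\psi)\big(x+a\pm K(q-\hat q)\big).
$$
If $\mathcal N$ denotes the left-hand side of \eqref{eq:NL} minus its right-hand side, Taylor's formula gives
$$
\pm\mathcal N[T^\pm]=\hat q\,(L_0\psi-\omega_0\psi+K\omega_0P')+\Oh(\hat q^2\psi)\ge0
$$
for $0\le q\le q_0$ and $q_0$ small. So $T^+$ is a supersolution and $T^-$ a subsolution.
\par
Since $\psi(x+a)\le e^{\beta_0|a|}\psi(x)$, comparison yields the following. For every bounded interval $I$ there are $K_1,q_1>0$ such that, for $a\in I$, $q\le q_1$ and $t,t'\ge0$,
\begin{equation}
\pm\big(T(t)-P_a\big)\le q\psi\quad\Rightarrow\quad\pm\big(T(t+t')-P_{a\pm K_1q}\big)\le K_1qe^{-\omega_0t'}\psi .
\label{eq:barrier}
\end{equation}
As $P'\le C\psi$, we then also have $\pm(T(t+t')-P_a)\le Cq\psi$.
\par
\textit{Step 2: trapping.} By \eqref{eq:data}, $T_0\le(P+q_0\psi)(\cdot+b)$ for $b$ large. Next, any limit of translates $T(t,x+x_n,y)$ with $x_n\to+\infty$ lies above the solution of $\dot\Theta=F(\Theta)$ starting from $\liminf_{x\to+\infty}\min_yT_0>\theta$. Hence $\liminf_{x\to+\infty}\min_yT(t)\ge\Theta(t)$, and $\Theta(t)\to1$.
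\par
Now $\sup(P-q_0\psi)<1$, and $P-q_0\psi\le\tau$ near $-\infty$. So $T(t_0)\ge(P-q_0\psi)(\cdot+a)$ for some $t_0$ and $a$. Step 1 provides $a_0<b_0$ such that
\begin{equation}
P_{a_0}-Ce^{-\omega_0t}\psi\le T(t)\le P_{b_0}+Ce^{-\omega_0t}\psi\qquad(t\ge t_0).
\label{eq:trapped}
\end{equation}
We fix $d_0=b_0-a_0$ and $I=[a_0-2d_0,b_0+2d_0]$.
\par
\textit{Step 3: squeezing.} Choose $R$ such that $P_a'\le\psi/(8K_1)$ for $|x|\ge R$ and $a\in I$. We then choose, in this order, $\eta$ small, $\delta$ small and $t_1$ large. For $a,b\in I$ with $0<d:=b-a\le d_0$, let $H(t,a,b)$ be the statement
$$
P_a-\delta d\,\psi\le T(t)\le P_b+\delta d\,\psi .
$$
We claim that for $t\ge1$ it implies $H(t+t_1,a',b')$, where $b'-a'=(1-\eta)d$ and $|a'-a|,|b'-b|\le\frac32\eta d$.
\par
By Step 1, $P_a-C\delta d\psi\le T\le P_b+C\delta d\psi$ at all later times. At the point $(t+1,0,0)$ one of $T-P_a$ and $P_b-T$ is at least $d/C$. We assume that it is the first one, the other case being symmetric. Let $Z$ solve the linear equation satisfied by $T-P_a$, with $Z(t)\equiv\delta d$. On $[t,t+2]$ we have $0\le Z\le C\delta d$, and $T-P_a+Z$ is a non-negative solution. The parabolic Harnack inequality gives a constant $C_R$ such that
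$$
T(t+2)-P_a\ge(C_R^{-1}-C\delta)d\qquad\text{for }|x|\le R .
$$
For $\eta,\delta$ small we get $T(t+2)\ge P_{a+2\eta d}$ on $|x|\le R$. On $|x|\ge R$ the choice of $R$ gives
$$
T(t+2)\ge P_{a+2\eta d}-\Big(C\delta+\frac\eta{4K_1}\Big)d\,\psi .
$$
If $C\delta\le\eta/(4K_1)$ and $q:=\eta d/(2K_1)\le q_1$, it follows that
$$
P_{a+2\eta d}-q\psi\le T(t+2)\le P_b+q\psi\qquad\text{on }\R^2 .
$$
By \eqref{eq:barrier} the claim holds with $a'=a+\frac32\eta d$ and $b'=b+\frac12\eta d$, as soon as $\frac\eta2e^{-\omega_0(t_1-2)}\le\delta(1-\eta)$.
\par
By \eqref{eq:trapped}, $H(t,a_0,b_0)$ holds for some $t\ge1$. We iterate the claim. Each endpoint moves by at most $\frac32d_0$ in total, so both stay in $I$ and converge geometrically to a common limit $x_0$. Step 1 controls the intermediate times. Hence $T-P_{x_0}$ decays exponentially in $L^\infty$, and by interpolation in $\mathcal C^2_b$.
\end{proof}

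\subsection{Reflection and proof of Theorem \ref{theo:NL}}
The rate $\omega$ also accounts for planar perturbations and may be much smaller than $s$. We eliminate those by a reflection. Translating in $x$, we assume $x_0=0$. For $y_0\in\R$ the functions $T^1=T(t,x,y_0+y)$ and $T^2=T(t,x,y_0-y)$ both solve \eqref{eq:NL}. Their difference
$$
D:=T^1-T^2,\qquad(x,y)\in\R\times[0,\pi/k],
$$
vanishes for $y=0$ and $y=\pi/k$, and $\osc(t)=\sup_{y_0}\|D(t)\|_\infty$.
\par
Subtracting the two equations gives a linear equation $\mathcal MD=0$. By Proposition~\ref{prop:convergence} the coefficients of $\mathcal M$ differ from those of $\partial_t+L_0-P^m\partial_{yy}$ by $\Oh(e^{-\omega t})$, uniformly in $y_0$. The coefficient of $\partial_y$ is
$$
-(m-1)(T^1)^{m-1}\big[\partial_yT(t,x,y_0+y)-\partial_yT(t,x,y_0-y)\big].
$$
The bracket vanishes for $y=0$ and $y=\pi/k$, and its $y$-derivative is $\Oh(e^{-\omega t})$. So this coefficient is $\Oh(e^{-\omega t}\sin ky)$. For any $\Phi(t,x)$ we deduce
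\begin{equation}
\big|\mathcal M[\Phi\sin ky]-(\partial_t\Phi+L_k\Phi)\sin ky\big|\le Ce^{-\omega t}\big(|\Phi|+|\partial_x\Phi|+|\partial_{xx}\Phi|\big)\sin ky .
\label{eq:M}
\end{equation}
The error will be absorbed by the factor $n(t):=\exp(Me^{-\omega t})$ with $M$ large.
\par\medskip
\fbox{Upper bound}\quad
There are $\gamma,K>0$ such that
\begin{equation}
L_k\psi_\beta\ge(s+\gamma)\psi_\beta-K\gamma u_k\qquad\text{on }\R .
\label{eq:psiu}
\end{equation}
Near $+\infty$ this follows from \eqref{eq:weights} and $s<k^2$, and on compact sets from $u_k>0$. Near $-\infty$ it follows from $\sigma_k(\beta)>s$ if $r^-<\beta<r^+$, and from $\psi_\beta\le Cu_k$ if $\beta\ge r^+$. Set
$$
\Phi:=e^{-\gamma t}\psi_\beta+K(1-e^{-\gamma t})u_k .
$$
By \eqref{eq:psiu} we have $(\partial_t+L_k-s)\Phi\ge0$, and by \eqref{eq:uk} we have $|\partial_x\Phi|+|\partial_{xx}\Phi|\le C\Phi$. For $M$ large, \eqref{eq:M} shows that
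$$
\overline D:=n(t)^{-1}e^{-st}\Phi\sin ky
$$
is a bounded supersolution.
\par
The function $T-\tau$ solves a linear equation with bounded coefficients, so $T-\tau\le C\psi_\beta$ for $t\le1$. Interior estimates give $|\partial_yT(1)|\le C\psi_\beta$, whence $|D(1)|\le C\psi_\beta\sin ky\le C\overline D(1)$. By the Maximum Principle $|D|\le C\overline D\le Ce^{-st}$ for $t\ge1$, uniformly in $y_0$.
\par\medskip
\fbox{Lower bound, $k<k_*$}\quad
Take $y_0$ as in the statement. Then $D\ge0$. By the strong Maximum Principle and Hopf's Lemma, for each $t>0$ the ratio $D(t)/\sin ky$ has a positive lower bound when $x$ is bounded.
\par
Construct $\overline D$ as above with some exponent $\beta\in]r^-,r^+[$, so that $u_k/\psi_\beta\to0$ at both ends. By \eqref{eq:M} the function $n(t)e^{-st}u_k\sin ky$ is a subsolution, and so is
$$
\underline D:=2Kn(t)e^{-st}u_k\sin ky-\overline D .
$$
Since $\underline D(1)\le0$ for large $|x|$, we have $D(1)\ge\delta\underline D(1)$ for some $\delta>0$. Thus $D\ge\delta\underline D$ for $t\ge1$. As $e^{st}\underline D\to Ku_k\sin ky$, we obtain $\osc(t)\ge C^{-1}e^{-st}$.
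\par\medskip
\fbox{Lower bound, $k\ge k_*$}\quad
Let $s'>s=\Sigma$. Real solutions of $L_k\varphi=s'\varphi$ oscillate at $-\infty$. Choose one which is positive between two consecutive zeros, so far to the left that $(L_k-s')1\le-c^2/8\eps$ near this interval. For $\delta>0$ small, $\varphi+\delta$ is positive on a slightly larger bounded interval and vanishes at its endpoints. On this interval $(L_k-s')(\varphi+\delta)\le-c^2\delta/8\eps$.
\par
By \eqref{eq:M}, $e^{-s't}(\varphi+\delta)\sin ky$ is a subsolution on the corresponding rectangle for large times. A small multiple of it lies below $D$, so $\osc(t)\ge C^{-1}e^{-s't}$. Letting $s'\downarrow s$ concludes the proof.\qed

\begin{rmk}
The condition on $\beta$ is sharp. Let $0<\beta<r^-$, and take data satisfying \eqref{eq:data} and $D(0)\ge\delta e^{\beta x}\sin ky$ near $-\infty$, with $D(0)\ge0$ everywhere. Choose $\beta'\in]\beta,r^-[$ and $s'\in]\sigma_k(\beta),\sigma_k(\beta')[$. By \eqref{eq:M} the function
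$$
e^{-s't}\big(n(t)e^{\beta x}-Bn(t)^{-1}e^{\beta'x}\big)\sin ky
$$
is a subsolution for $x\le-R$, if $R$ is large. For $B$ large it is non-positive at $x=-R$. Hence $\osc(t)\ge C^{-1}e^{-s't}$ with $s'<s$.
\label{rmk:beta}
\end{rmk}

\section{Role of the Lagrangian approximation}
\label{section:full}
In this section $m>2$ and $x$ is the Eulerian coordinate.

\subsection{The linearized system}
System \eqref{eq:full} is equivalent to
$$
\partial_tT+V\partial_xT=T\partial_xV,\qquad\partial_xV=\nabla\cdot(\lambda\nabla T)+f(T).
$$
Its steady planar wave is given by $\lambda(\bar T)\bar T'=Q(\bar T)$ and $\bar V=c\bar T$, with $c$ and $Q$ as in Proposition~\ref{prop:wave}. The linearized equations are
\begin{equation}
-s\phi+c\bar T\phi'+\upsilon\bar T'=\bar T\upsilon'+c\bar T'\phi,\qquad\upsilon'=(\lambda\phi)''-k^2\lambda\phi+f'(\bar T)\phi .
\label{eq:linfull}
\end{equation}
Put $\phi=\bar T'w(\bar T)$ and $\upsilon=c\phi-N(\bar T)$. Using \eqref{eq:Q}, these become
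$$
TN'-N=sw,\qquad N'=-W^{-1}\big(WQ^2\lambda^{-1}w'\big)'+k^2\lambda w,
$$
where now $'=d/dT$. We solve the first equation by $N=sT\int_\tau^Tw(t)t^{-2}dt$. In the scaling \eqref{eq:scaling} the second one then reads, on $]h,1/\ell[$,
\begin{equation}
-\frac1W(Waw')'+z^{m-1}w=\frac s{c\tau k}\,Bw,\qquad Bw(z):=\frac hzw(z)+h\int_h^z\frac{w(t)}{t^2}dt .
\label{eq:nonlocal}
\end{equation}
Here $a=(Q/c\ell)^2z^{1-m}\le z^{3-m}$, and $W\le1$ is non-increasing. For $z\le\theta/\ell$ we have $a=(z-h)^2z^{1-m}$ and $W=1$. The regime \eqref{eq:range} means $h\to0$ and $\ell\to0$. Note that $B1=1$: the operator $B$ is an average which concentrates at the ablation front.

\subsection{Proof of Theorem \ref{theo:full}}
Let $\Hs$ be the Hilbert space of all $w\in H^1_{loc}(]h,1/\ell[)$ with
$$
\|w\|^2:=\int(a|w'|^2+z^{m-1}|w|^2)W<+\infty .
$$
Constants below do not depend on $h$ and $\ell$.
\par\medskip
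\fbox{Reduction to rank one}\quad
Let $\|w\|\le1$ and $\tilde w:=w-w(2h)$. The Cauchy-Schwarz inequality and Hardy's inequality on $]h,2h[$ give
\begin{equation}
|\tilde w(z)|\le Cz^{\frac{m-2}2}\ \text{ on }[2h,2],\qquad\int_h^{2h}|\tilde w|^2\le Ch^{m-1}.
\label{eq:trace}
\end{equation}
Hence $|w(2h)|\le C$ and $\int(1+z)^{m-1}|w|^2W\le C$. Any $g$ with $[g]^2:=\int(1+z)^{1-m}|g|^2W<+\infty$ thus defines a functional $\varphi\mapsto\int g\varphi W$ on $\Hs$, of norm at most $C[g]$. We denote its Riesz representative by $\mathcal Rg$. Since $m>2$ we have $[1]\le C$, so $Z:=\mathcal R1$ is bounded in $\Hs$.
\par
Splitting the integrals at $2h$ and $2$, and using \eqref{eq:trace} and the monotonicity of $W$, we find $[h\tilde w/z]^2\le Ch$ and
$$
\sup_z\,\sqrt{W(z)}\;h\int_h^z\frac{|\tilde w|}{t^2}dt\le C\Big(h^{\frac{m-2}2}+h\int_{2h}^2t^{\frac{m-2}2-2}dt+h\Big)\longrightarrow0 .
$$
Therefore $[Bw-w(2h)]=[B\tilde w]\to0$ uniformly in $w$. In other words $\mathcal K:=\mathcal RB$ satisfies
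$$
\|\mathcal K-\mathcal K_0\|_{\mathcal L(\Hs)}\to0,\qquad\mathcal K_0w:=w(2h)Z .
$$
The operator $\mathcal K_0$ is uniformly bounded, has rank one, and has the eigenvalue $Z(2h)$.
\par\medskip
\fbox{Limit of $Z(2h)$}\quad
Let $\xi=\frac{z^{m-1}}{m-1}$, $j=\frac{m-2}{2(m-1)}$ and $\Psi(z)=\xi^jK_j(\xi)$, where $K_j$ is the modified Bessel function. Then $\Psi$ is bounded, decays exponentially and solves $(z^{3-m}\Psi')'=z^{m-1}\Psi$. Thus $-z^{3-m}\Psi'=\int_z^\infty t^{m-1}\Psi\,dt$, and $\int_0^\infty z^{3-m}\Psi'^2<+\infty$. In particular $\Psi\in\Hs$.
\par
Along a subsequence $Z$ converges weakly in $H^1_{loc}(]0,+\infty[)$ to some $Z_0$, and $Z(2h)\to Z_0(0^+)$ by \eqref{eq:trace}. Extended by zero, $\sqrt{aW}\Psi'$ and $\sqrt{z^{m-1}W}\Psi$ converge strongly in $L^2(]0,+\infty[)$. We may therefore pass to the limit in $\langle Z,\Psi\rangle_\Hs=\int\Psi W$ and integrate by parts:
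$$
\int_0^\infty\Psi\,dz=\int_0^\infty\big(z^{3-m}Z_0'\Psi'+z^{m-1}Z_0\Psi\big)dz=Z_0(0^+)\int_0^\infty z^{m-1}\Psi\,dz .
$$
We have $dz=C\xi^{-2j}d\xi$, and $\int_0^\infty\xi^{\mu-1}K_j\,d\xi=2^{\mu-2}\Gamma(\frac{\mu-j}2)\Gamma(\frac{\mu+j}2)$ for $\mu>j$. Hence
$$
\frac1{Z_0(0^+)}=\frac{2(m-1)\,\Gamma(1-j)}{\sqrt\pi\;\Gamma(\frac12-j)}=\nu_m ,
$$
and $Z(2h)\to1/\nu_m$ along the whole family.
\par
The resolvent $(\mu-\mathcal K_0)^{-1}=\mu^{-1}\big(1+\frac{\mathcal K_0}{\mu-Z(2h)}\big)$ is eventually uniformly bounded on any small circle centered at $1/\nu_m$. So $\mathcal K$ has exactly one eigenvalue inside this circle, and it is real because $\mathcal K$ is real. We obtain a non-trivial solution $w\in\Hs$ of \eqref{eq:nonlocal} with $s=\hat s\sim\nu_mc_0\tau k$.
\par\medskip
\fbox{Boundary conditions}\quad
The condition $\int w^2W<+\infty$ means that $\int\phi^2\lambda\exp(-\int_0^xc/\lambda)dx<+\infty$. View \eqref{eq:linfull} as a first order system for $(\phi,\phi',\upsilon)$, whose coefficients converge exponentially. At each end it has the exponent $0$, with eigenvector $(0,0,1)$, and two other exponents.
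\par
At $+\infty$ these solve $r^2-cr=k^2-f'(1)-\hat s>0$. One is negative, and the other exceeds $c$ and is excluded by integrability. Hence $\phi(+\infty)=0$.
\par
At $-\infty$ they solve $\tau^{m-1}r^2-cr+\hat s/\tau-k^2\tau^{m-1}=0$. Since $k\tau^{m-1}\to0$, both are positive and they lie on either side of $\frac c2\tau^{1-m}$. Thus $\phi(-\infty)=0$, and $\upsilon(-\infty)=-N(\tau)=0$ excludes the exponent $0$. Integrability excludes the smaller positive exponent, so $\phi$ has maximal decay.\qed

\end{document}
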